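\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\bW}{\mathbf W}
\newcommand{\eop}{\hfill$\Box$\vskip 0.3cm}

\begin{document}

\title{Non-Existence of Strong Solutions of Reflected SDEs with Wentzell Boundary Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Watanabe's equation for Brownian motion with reflection and boundary diffusion has no strong solution in any bounded smooth domain of dimension at least two, although its coefficients are smooth and the boundary is not sticky. If the Euler characteristic of the domain is not zero, the same holds for every smooth invertible diffusion matrix.
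\end{abstract}

\section{Introduction}

Fix a bounded domain $D\subset\R^d$, $d\ge2$, with smooth boundary. We study the stochastic differential equation (SDE)
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt+\tau(X_t)\,dB_{L_t}+\gamma(X_t)\,dL_t,\\[2pt]
X_0=x_0,\quad X_t\in\bar D,\quad t\ge0,\\[2pt]
L_t=\int_0^t1_{\partial D}(X_s)\,dL_s,
\end{array}\right.
\end{equation}
where $W$ and $B$ are independent Brownian motions, $L$ is the boundary local time, and the columns of $\tau$ are tangent to $\partial D$. The particle spends no time on the boundary, but it diffuses along the boundary on the clock $L$. The simplest example is
\begin{equation}\label{1.2}
dX_t=dW_t+iX_t\circ dB_{L_t}-X_t\,dL_t
\end{equation}
in the unit disc of the complex plane, where $\circ$ denotes the Stratonovich integral.

\vskip 0.3cm
By Wentzell's classification \cite{We}, the boundary behaviour of a conservative diffusion with continuous paths combines three effects: reflection, stickiness and diffusion along the boundary. Strong solvability has been studied for the first two. Reflected SDEs in smooth domains have unique strong solutions, by Lions and Sznitman \cite{LS} and Dupuis and Ishii \cite{DI}. The equation of sticky Brownian motion has none, as Skorokhod conjectured; see Chitashvili \cite{C}, Warren \cite{Wr} and Engelbert and Peskir \cite{EP}.

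For the third effect the basic result is due to Watanabe \cite{Wa}, following work of Ikeda \cite{I} in the plane; see also \cite[Section IV.7]{IW}. He proved that (\ref{1.1}) has a weak solution which is unique in law. His proof first treats the case in which the normal coordinate is an autonomous reflected Brownian motion, and there $X$ is a function of $(W,B)$. The general case is reached by a rotation of the noise, a time change and a change of measure, and these operations need not preserve strong solvability. Later constructions such as \cite{G, GV} are also weak. To our knowledge, it has remained undecided whether (\ref{1.1}) has a strong solution, even in the case (\ref{1.2}).

\vskip 0.3cm
We answer this question in the negative. Brownian motion with a nowhere vanishing boundary diffusion is not a strong solution in any bounded smooth domain. More precisely, two solutions that are conditionally independent given $(W,B)$ separate as soon as they touch a boundary point of non-zero Gauss curvature. The result extends to variable coefficients, where the obstruction becomes topological. Strong solvability is known to fail for certain rough coefficients \cite{Ba, HR}, and pathwise uniqueness can fail at corners \cite{BB}. Here all the data are smooth.

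The heuristic reason is as follows. If the local times of two solutions differ by $u$, they read $B$ at different places, and their positions differ by about $\sqrt{|u|}$. On a curved boundary they then have different normal vectors, so different components of $W$ drive their local times. This feedback is of order $\sqrt{|u|}$ rather than $|u|$.

The proof borrows three ideas. We compare solutions driven by strongly correlated Brownian motions, as Tsirelson \cite{T} and Warren \cite{Wr} did. We handle the two clocks through a compatibility property of the kind studied by Kurtz \cite{K}. Finally, we dispose of boundary terms by multiplying a squared distance by a function of the two distances to the boundary. This device goes back to \cite{LS}, and Zhang \cite{Z} used it to compare equations with different driving paths. The weight in those papers is exponential and yields stability. Ours vanishes on the boundary and is used to prove instability.

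\vskip 0.3cm
Section 2 contains the assumptions and the statements. Section 3 contains the proofs.

\section{Framework and main results}

Let $\sigma:\bar D\to\R^{d\times n}$, $\tau:\bar D\to\R^{d\times k}$ and $b,\gamma:\bar D\to\R^d$ be smooth. Put
$$
\mathcal Af=\tfrac12{\rm tr}(\sigma\sigma^*\nabla^2f)+\langle b,\nabla f\rangle,\qquad
\mathcal Bf=\tfrac12{\rm tr}(\tau\tau^*\nabla^2f)+\langle\gamma,\nabla f\rangle .
$$
Equation (\ref{1.1}) corresponds to the generator $\mathcal A$ with the boundary condition $\mathcal Bf=0$. We make two assumptions. The first is ellipticity.
\begin{itemize}
\item[\bf A.1] The matrix $\sigma\sigma^*$ is positive definite on $\bar D$.
\end{itemize}
Choose $\phi\in C^\infty(\bar D)$, positive in $D$, which coincides near $\partial D$ with the distance to $\partial D$ in the Riemannian metric $(\sigma\sigma^*)^{-1}$. Then
$$\nu:=\sigma^*\nabla\phi$$
is a unit vector near $\partial D$. If $\sigma$ is the identity matrix, $\nu$ is the inner normal on $\partial D$.
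\begin{itemize}
\item[\bf A.2] $\tau^*\nabla\phi=0$ and $\mathcal B\phi=1$ on $\partial D$.
\end{itemize}
The second identity says that $L$ is the usual boundary local time. Whenever $\mathcal B\phi>0$, it can be achieved by dividing $\mathcal B$ by $\mathcal B\phi$, which does not change the boundary condition. For example, A.1 and A.2 hold for $\mathcal A=\frac12\Delta$ and $\mathcal B=\partial_\nu+\frac12\Delta_{\partial D}$.

\begin{definition}
A solution of (\ref{1.1}) is a system $(X,L,W,M)$ of continuous adapted processes on a filtered probability space with the following properties.

(i) $X$ takes values in $\bar D$, and $L$ is non-decreasing with $L_t=\int_0^t1_{\partial D}(X_s)dL_s$.

(ii) $W$ is an $n$-dimensional Brownian motion for the filtration, and $M$ is a $k$-dimensional local martingale with $M_0=0$, $\langle M^i,M^j\rangle=\delta_{ij}L$ and $\langle M^i,W^j\rangle=0$.

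(iii) Almost surely, for all $t\ge0$,
$$X_t=x_0+\int_0^t\sigma(X_s)dW_s+\int_0^tb(X_s)ds+\int_0^t\tau(X_s)dM_s+\int_0^t\gamma(X_s)dL_s .$$
\end{definition}

This is Watanabe's definition. In a half-space, with bounded Lipschitz coefficients and a normal diffusion coefficient bounded away from zero, solutions exist and are unique in law \cite[Theorem IV.7.2]{IW}. This carries over to $D$ through charts with last coordinate $\phi$. We use it only to know that solutions exist.

We record some elementary facts. By It\^o's formula and A.2, $H:=\phi(X)$ satisfies
\begin{equation}\label{2.1}
H_t=\phi(x_0)+N_t+L_t,\qquad N_t:=\int_0^t\langle\nu(X_s),dW_s\rangle+\int_0^t\mathcal A\phi(X_s)ds .
\end{equation}
Skorokhod's lemma gives, for $t\le t'$,
\begin{equation}\label{2.2}
L_{t'}-L_t=\max_{t\le s\le t'}\big(-H_t-(N_s-N_t)\big)^+ .
\end{equation}
Since $|\nu|=1$ on $\partial D$, the occupation formula shows that $X$ spends zero time on $\partial D$.

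Moreover $L_\infty=\infty$. Indeed, $f(x)=Ke^{Kx_1}$ satisfies $\mathcal Af\ge c>0$ for large $K$, so It\^o's formula would give $f(X_t)\to\infty$ on $\{L_\infty<\infty\}$. By Knight's theorem \cite[Section II.7]{IW}, there is therefore a unique Brownian motion $B$ with $M_t=B_{L_t}$, and it is independent of $W$. The external noise is $B$ rather than $M$, because $M$ contains the unknown $L$.

We call a solution {\it strong on $[0,T]$} if $(X_t)_{t\le T}$ is measurable with respect to the completion of $\sigma(W,B)$. No adaptedness is required in this definition. Let
$$
\Gamma=\{x\in\partial D:\ \tau(x)\ne0\ \mbox{ and the differential of }\nu|_{\partial D}\mbox{ at }x\mbox{ is injective}\}.
$$
This set is open in $\partial D$. If $\sigma$ is the identity, the second condition means that the Gauss curvature at $x$ is not zero.

\begin{theorem}\label{main}
Assume A.1 and A.2. Let $X$ be a solution of (\ref{1.1}). Let $\hat X$ have the same conditional law as $X$ given $(W,B)$, and be conditionally independent of $X$. Then, almost surely,
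\begin{equation}\label{2.3}
\zeta:=\inf\{t\ge0:X_t\ne\hat X_t\}\ \le\ \inf\{t\ge0:X_t\in\Gamma\}.
\end{equation}
If $\Gamma\ne\emptyset$, then $P(\zeta<T)>0$ for every $x_0\in\bar D$ and $T>0$. In that case pathwise uniqueness fails, and no solution is strong on $[0,T]$.
\end{theorem}

\begin{corollary}\label{cor}
Assume A.1 and A.2, and let $x_0\in\bar D$ and $T>0$.

(i) If $\sigma$ is the identity and $\tau$ vanishes nowhere on $\partial D$, then no solution is strong on $[0,T]$.

(ii) If $\sigma$ is the identity and the Gauss curvature is non-zero on a dense subset of $\partial D$, then a solution that is strong on $[0,T]$ exists if and only if $\tau\equiv0$ on $\partial D$.

(iii) If $n=d$, the Euler characteristic of $\bar D$ is not zero, and $\tau$ vanishes nowhere on $\partial D$, then no solution is strong on $[0,T]$.
\end{corollary}

\begin{remark}{\rm
(a) If $\Gamma\neq\emptyset$, no sequence of functions of $(W,B)$ converges in probability to a solution driven by $(W,B)$. This applies in particular to Picard, Euler and Wong--Zakai approximations.

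(b) The topological hypothesis in (iii) cannot be dropped. In the annulus $1<|x|<2$ of the complex plane, let $\sigma$ have the columns $x/|x|$ and $ix/|x|$, let $b=0$, and take $\mathcal B=\partial_{\mathbf n}+\frac12\Delta_{\partial D}$ with $\tau=ix/|x|$, where $\mathbf n$ is the inner normal. Then $(|X|,L)$ solves a one-dimensional reflected equation driven by $W^1$, and $d\arg X=|X|^{-1}(dW^2+dB_L)$. So the solution is strong. Here $\nu$ is locally constant and $\Gamma=\emptyset$. We do not claim that $\Gamma=\emptyset$ implies strong solvability in general.}
\end{remark}

Below, $C$ and $c$ denote positive constants whose values may change. They depend only on $D$, the coefficients and the neighbourhood $U_4$ chosen in Section 3.

\section{Proof of the main results}

We begin with two preliminary lemmas. The first allows us to freeze the coefficients at arbitrary random times.

\begin{lemma}\label{freeze}
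Let $X$ be a solution and $T>0$. Almost surely, for all $0\le t\le t'\le T$ with $t'-t$ sufficiently small,
\begin{align}
|X_{t'}-X_t-\tau(X_t)(M_{t'}-M_t)|&\le(t'-t)^{2/5},\label{3.1}\\
|N_{t'}-N_t-\langle\nu(X_t),W_{t'}-W_t\rangle|&\le(t'-t)^{7/10}.\label{3.2}
\end{align}
\end{lemma}

\noindent{\bf Proof.} Denote the expressions inside the absolute values by $r_1(t,t')$ and $r_2(t,t')$. Fix $t$, $\delta\le1$ and $p\ge2$. By (\ref{2.2}), $\|L_{t+\delta}-L_t\|_{L^p}=O(\delta^{1/2})$. By the Burkholder--Davis--Gundy inequality, the oscillations of $M$ and $X$ on $[t,t+\delta]$ are then $O(\delta^{1/4})$ in $L^p$. In particular $M$ and $X$ are H\"older continuous of every order below $1/4$. A second application of that inequality gives, uniformly in $t$,
$$
\Big\|\sup_{t\le t'\le t+\delta}|r_1(t,t')|\Big\|_{L^p}=O(\delta^{1/2}),\qquad
\Big\|\sup_{t\le t'\le t+\delta}|r_2(t,t')|\Big\|_{L^p}=O(\delta^{3/4}).
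$$
By the Borel--Cantelli lemma, for all large $j$ these suprema are at most $\delta^{0.45}$ and $\delta^{0.72}$ when $\delta=2^{1-j}$ and $t\le T$ is a multiple of $2^{-j}$.

If $2^{-j-1}<t'-t\le2^{-j}$, let $t_0$ be the largest such multiple not exceeding $t$. Then
\begin{align*}
r_1(t,t')&=r_1(t_0,t')-r_1(t_0,t)-(\tau(X_t)-\tau(X_{t_0}))(M_{t'}-M_t),\\
r_2(t,t')&=r_2(t_0,t')-r_2(t_0,t)-\langle\nu(X_t)-\nu(X_{t_0}),W_{t'}-W_t\rangle .
\end{align*}
The H\"older continuity of $X$, $M$ and $W$ finishes the proof. \eop

Next we construct a perturbed solution. Let $W,\tilde W,B$ be independent Brownian motions, and let $\xi,\xi'$ be uniform variables on $[0,1]$, independent of each other and of these. There is a Borel map $\Phi$ such that $(\Phi(W,B,\xi),W,B)$ has the law of the given $(X,L,W,B)$. For $0<\varepsilon\le1$ put
$$a_\varepsilon=1-\varepsilon^2/2,\qquad W'=a_\varepsilon W+\sqrt{1-a_\varepsilon^2}\,\tilde W .$$
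Theorem \ref{main} concerns only the joint law of $X$ and $\hat X$, so we may take
$$
(X,L)=\Phi(W,B,\xi),\quad(\hat X,\hat L)=\Phi(W,B,\xi'),\quad(X',L')=\Phi(W',B,\xi').
$$
Each of these is a solution in its own filtration. Define $M',H',N'$ accordingly.

The law of $(W',B,\xi')$ does not depend on $\varepsilon$, and $W'\to W$ as $\varepsilon\to0$. Lusin's theorem applied to $\Phi$ therefore gives
\begin{equation}\label{3.3}
(X',L')\to(\hat X,\hat L)\quad\mbox{locally uniformly, in probability, as }\varepsilon\to0 .
\end{equation}
Write $\bW=(W,\tilde W)$ and $L^*=\max(L,L')$. Let $\F^0_t$ be generated by $\bW,X,L,M,X',L',M'$ up to time $t$, and let $(\F_t)$ be the usual augmentation. From now on, stopping times refer to $(\F_t)$.

\begin{lemma}\label{fresh}
For every finite stopping time $R$, the process
$$(\bW_{R+t}-\bW_R,\ B_{L_R^*+t}-B_{L^*_R})_{t\ge0}$$
is a standard Brownian motion independent of $\F_R$.
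\end{lemma}

\noindent{\bf Proof.} Fix $t,l\ge0$ and put $\mathcal G=\sigma(W_s:s\le t)\vee\sigma(B_s:s\le l)$. Let $Y$ be a bounded function of $(X_s,L_s,M_s)_{s\le t}$ that vanishes on $\{L_t>l\}$. For deterministic step functions $\varphi,\psi$ of compact support,
$$
\mathcal E_s=\exp\Big(\int_0^s\langle\varphi,dW\rangle+\int_0^{L_s}\langle\psi,dB\rangle-\frac12\int_0^s|\varphi|^2-\frac12\int_0^{L_s}|\psi|^2\Big)
$$
is a uniformly integrable martingale in the filtration of the solution $X$.

Replace $\varphi,\psi$ by $\varphi1_{[0,t]},\psi1_{[0,l]}$. This does not change $\mathcal E_t$ on $\{L_t\le l\}$, and it turns $\mathcal E_\infty$ into $E[\mathcal E_\infty|\mathcal G]$. Hence
$$E[Y\mathcal E_\infty]=E[Y\mathcal E_t]=E\big[Y\,E[\mathcal E_\infty|\mathcal G]\big].$$
The variables $\mathcal E_\infty$ are total in $L^2(\sigma(W,B))$, so $E[Y|W,B]$ is $\mathcal G$-measurable. The same argument applies to $X'$ and $W'$.

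Given $(\bW,B)$, the two solutions are independent, and their conditional laws depend only on $(W,B)$ and $(W',B)$ respectively. We take products and use the monotone class theorem. It follows that, for every $A\in\F_t^0$, the variable $P(A\cap\{L_t^*\le l\}|\bW,B)$ depends only on $\bW$ up to time $t$ and $B$ up to time $l$. Thus $A\cap\{L^*_t\le l\}$ is independent of $(\bW_{t+\cdot}-\bW_t,B_{l+\cdot}-B_l)$.

Finally, let $R_j$ be the smallest multiple of $2^{-j}$ greater than $R$, and let $l_j$ be the smallest multiple of $2^{-j}$ greater than $L^*_{R_j}$. For $A\in\F_R$, the event $A\cap\{R_j=t,\,l_j=l\}$ belongs to $\F_t^0$ up to a null set and is contained in $\{L_t^*\le l\}$. Summing over $t$ and $l$ and letting $j\to\infty$ proves the lemma. \eop

In particular $\bW$ is an $(\F_t)$-Brownian motion. Our integrals against $W$ and $W'$ have continuous integrands, so they are limits of Riemann sums and keep their meaning in $(\F_t)$. Thus $H$ and $H'$ are $(\F_t)$-semimartingales. We do not assume this of $X$ and $X'$, since the solution with the smaller local time reads a part of $B$ that has already been revealed.

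\vskip 0.3cm
We now reduce Theorem \ref{main} to one estimate. Fix $x_*\in\Gamma$ and put
$$U_j=\{x\in\bar D:|x-x_*|<j\rho\}.$$
The map $(\nu,\phi)$ has an injective differential at $x_*$. So we can choose $\rho>0$ such that on $U_4$ we have $|\nu|=1$, $\phi\le1$, $|\tau|\ge c$ and
\begin{equation}\label{3.4}
|x'-x|\le C\big(|\nu(x')-\nu(x)|+|\phi(x')-\phi(x)|\big).
\end{equation}
Fix $T>0$. For $0<\kappa\le1$ set
\begin{align*}
S&=T\wedge\inf\{t:X_t\in\partial D\cap\bar U_1\},\\
\Omega_\kappa&=\{S<T,\ \ S+\kappa^2<\zeta,\ \ X_t\in U_2\mbox{ for }S\le t\le S+\kappa^2\}.
\end{align*}
We will prove that
\begin{equation}\label{3.5}
E\big[\big((L_{S+\kappa^2}-L_S)\wedge1\big)1_{\Omega_\kappa}\big]\le C\kappa^{5/4}.
\end{equation}

To see that this suffices, note that the martingale part of $N$ is a Brownian motion while $X\in U_2$. By (\ref{2.2}), on $\Omega_\kappa$ the increment $L_{S+\kappa^2}-L_S$ is at least the maximum of a Brownian motion over $[0,\kappa^2]$ minus $C\kappa^2$. Hence
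$$P(\Omega_\kappa,\ L_{S+\kappa^2}-L_S<\kappa^{9/8})\le C\kappa^{1/8}.$$
Together with (\ref{3.5}) and Markov's inequality, this gives $P(\Omega_\kappa)\le C\kappa^{1/8}$. As $\kappa\downarrow0$, the events $\Omega_\kappa$ increase to $\{S<T\wedge\zeta\}$, which is therefore a null set. Since $T$ is arbitrary and countably many sets $U_1$ cover $\Gamma$, we obtain (\ref{2.3}).

Suppose now that $\Gamma\ne\emptyset$. The process $X$ enters $D$ immediately, and until it returns to the boundary it is an elliptic diffusion with smooth coefficients. By the support theorem \cite[Section VI.8]{IW}, such a diffusion stays near any prescribed path with positive probability. As $D$ is connected and $\Gamma$ is open in $\partial D$, the process hits $\Gamma$ before $T$ with positive probability. Thus $P(\zeta<T)>0$. If $X$ were strong on $[0,T]$, we would have $\zeta\ge T$ almost surely.

\vskip 0.3cm
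It remains to establish (\ref{3.5}). Introduce
$$
Z=X'-X,\qquad p=\nu(X')-\nu(X),\qquad\theta=(\varepsilon^2+a_\varepsilon|p|^2)^{1/2},
$$
$$
m=N'-N=(H'-H)-(L'-L),\qquad\bar H=\tfrac12(H+H').
$$
We also need a smoothed minimum of $H$ and $H'$,
$$h=\big(H^{-20}+(H')^{-20}\big)^{-1/20},$$
with $h=0$ when $HH'=0$. Note that $h\le\min(H,H')$. For a parameter $0<\lambda\le1$ define
\begin{equation}\label{3.6}
Q=m^2+h^2\theta^2+\lambda^4\bar H^4,\qquad q=\theta^2Q^{-3/4}.
\end{equation}

Put $e=(\nu(X),0)$ and $e'=(a_\varepsilon\nu(X'),\sqrt{1-a_\varepsilon^2}\,\nu(X'))$. The martingale parts of $dH$ and $dH'$ are $\langle e,d\bW\rangle$ and $\langle e',d\bW\rangle$, and
\begin{equation}\label{3.7}
dm=\langle e'-e,d\bW\rangle+\big(\mathcal A\phi(X')-\mathcal A\phi(X)\big)dt .
\end{equation}
When $X,X'\in U_4$, the definitions and (\ref{3.4}) give
\begin{equation}\label{3.8}
|e|=|e'|=1,\qquad|e'-e|=\theta,\qquad|Z|\le C(\theta+|H'-H|).
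\end{equation}
On a stochastic interval on which $h>0$, the processes $L,L',M,M'$ are constant. There $X$ and $X'$ are It\^o processes driven by $\bW$. Since $W'-W$ has covariance $\varepsilon^2t$ times the identity, on such an interval
\begin{equation}\label{3.9}
dp=\Pi\,d\bW+\pi\,dt,\qquad|\Pi|+|\pi|\le C(|Z|+\varepsilon).
\end{equation}

Let $0<\varepsilon\le\eta\le\eta_0$, where $\eta_0<\min(\rho,1)$ is a sufficiently small constant. On $\{S<T\}$ put
$$
\bar S=(S+\kappa^2)\wedge\inf\{t\ge S:\ X_t\notin U_2\ \mbox{ or }\ |Z_t|+|m_t|\ge\eta\},
$$
and on $\{S=T\}$ put $\bar S=S$. On $[S,\bar S)$ we have $X,X'\in U_3$ and $\theta\le C\eta$. The next two lemmas bound $E\int_S^{\bar S}q\,dt$ from above and from below. Their constants do not depend on $\varepsilon,\eta,\kappa$ or $\lambda$.

\begin{lemma}\label{upper}
We have
$$E\int_S^{\bar S}q_t\,dt\le C\big(\lambda\kappa+\lambda^{-3}\kappa^2+\sqrt\eta\big).$$
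\end{lemma}

\noindent{\bf Proof.} We work on $[S,\bar S)$. Put
$$r=\theta+\bar H,\qquad\bar e=\tfrac12(e+e'),\qquad v=|\bar e|^2=1-\theta^2/4 .$$
By (\ref{3.8}), $\bar e$ is orthogonal to $e'-e$, and $|Z|\le Cr$.

\vskip 0.2cm
{\it Step 1: the process $h$.} On $\{h>0\}$ let $u_1=h/H$, $u_2=h/H'$ and $w_i=u_i^{20}$, so that $w_1+w_2=1$. As a function of $(H,H')$, $h$ has the partial derivatives $h_i=u_i^{21}$, and
$$h\,\nabla^2h(z,z)=-21\,w_1w_2(u_1z_1-u_2z_2)^2,\qquad z\in\R^2 .$$
By convexity, $\alpha:=h_1+h_2$ lies in $[2^{-1/20},1]$. It\^o's formula gives $dh=\langle f,d\bW\rangle+\mu_h\,dt$, where
\begin{align*}
f&=\alpha\bar e+\tfrac12(h_2-h_1)(e'-e),\\
2h\mu_h&=-21\,w_1w_2\big((u_1-u_2)^2+u_1u_2\theta^2\big)+2h\big(h_1\mathcal A\phi(X)+h_2\mathcal A\phi(X')\big).
\end{align*}
With $x=\log(w_1/w_2)$ we have $|u_1-u_2|\le|x|/20$ and
$$w_1w_2x^2=\frac{x^2}{4\cosh^2(x/2)}\le1 .$$
Since $|f|^2\ge\alpha^2v$ and $2^{-1/10}-21/400>7/8$, it follows that
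\begin{equation}\label{3.10}
|f|^2+2h\mu_h\ge\tfrac78-Cr,\qquad|f|+h|\mu_h|\le C .
\end{equation}

{\it Step 2: the process $h^2\theta^2$.} By (\ref{3.9}), where $h>0$ we have
$$d(\theta^2)=\langle g,d\bW\rangle+\mu_\theta\,dt,\qquad|g|\le C\theta r,\quad|\mu_\theta|\le Cr^2 .$$
We claim that on the whole of $[S,\bar S)$
\begin{equation}\label{3.11}
\begin{split}
d(h^2\theta^2)={}&\langle2h\theta^2f+h^2g,\,d\bW\rangle\\
&+\big(\theta^2(|f|^2+2h\mu_h)+h^2\mu_\theta+2h\langle f,g\rangle\big)dt .
\end{split}
\end{equation}
The coefficients are defined for almost every $t$, because $\{t:h_t=0\}$ has measure zero.

To prove the claim, take a smooth function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put $\psi_\delta(x)=\chi(x/\delta)x^2$. Consider the successive stochastic intervals that begin when $h\ge\delta$ and end when $h\le\delta/2$. By continuity, only finitely many of them meet $[S,\bar S]$. It\^o's formula applies to $\psi_\delta(h)\theta^2$ on each of them. Outside them, this process and all the coefficients in the formula vanish. Now $|\psi_\delta'(x)|\le Cx$ and $|\psi''_\delta|\le C$. By (\ref{3.10}) and dominated convergence, letting $\delta\to0$ gives (\ref{3.11}).

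\vskip 0.2cm
{\it Step 3: the process $Q$.} Put $y=\lambda^2\bar H$, so that $Q=m^2+h^2\theta^2+\bar H^2y^2$. By (\ref{2.1}), (\ref{3.7}) and (\ref{3.11}),
$$dQ=\langle V_0+V_1,d\bW\rangle+\mu\,dt+2\lambda^4\bar H^3(dL+dL'),$$
where
$$
V_0=2m(e'-e)+2(\alpha h\theta^2+2\bar Hy^2)\bar e,\qquad V_1=(h_2-h_1)h\theta^2(e'-e)+h^2g .
$$
The three terms of $Q$ have drifts at least $\theta^2-C|m|r$, \ $\frac78\theta^2-Cr^3$ \ and \ $6vy^2-Cr^3$ respectively. Since $|m|r\le|m|^{3/2}+r^3$, we get
\begin{equation}\label{3.12}
\mu\ge\tfrac{15}8\theta^2+6vy^2-C\big(r^3+|m|^{3/2}\big).
\end{equation}
By orthogonality and the Cauchy--Schwarz inequality,
\begin{align*}
\tfrac14|V_0|^2&=m^2\theta^2+v\,(\alpha\theta\cdot h\theta+2y\cdot\bar Hy)^2\\
&\le m^2\theta^2+(\theta^2+4vy^2)(h^2\theta^2+\bar H^2y^2)\ \le\ Q(\theta^2+4vy^2).
\end{align*}
In particular $|V_0|\le Cr\sqrt Q$. Also $|V_1|\le Cr^2\sqrt Q$, because $h\theta\le\sqrt Q$. Therefore
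\begin{equation}\label{3.13}
\tfrac38|V_0+V_1|^2\le Q\big(\tfrac32\theta^2+6vy^2+Cr^3\big).
\end{equation}

{\it Step 4: conclusion.} Let $Q_\delta=Q+\delta$ with $\delta>0$. In It\^o's formula for $Q_\delta^{1/4}$ the local time terms are non-negative. By (\ref{3.12}) and (\ref{3.13}), the drift satisfies
$$
\frac14Q_\delta^{-3/4}\Big(\mu-\frac{3|V_0+V_1|^2}{8Q_\delta}\Big)
\ge\frac14Q_\delta^{-3/4}\Big(\frac38\theta^2-C\big(\theta^3+\bar H^3+|m|^{3/2}\big)\Big).
$$
For small $\eta_0$ we have $C\theta^3\le\theta^2/8$. Moreover $\bar H^3+|m|^{3/2}\le2\lambda^{-3}Q^{3/4}$. So the drift is at least $\frac1{16}\theta^2Q_\delta^{-3/4}-C\lambda^{-3}$. We take expectations and let $\delta\downarrow0$ to obtain
$$E\int_S^{\bar S}q_t\,dt\le16\,E\big[Q_{\bar S}^{1/4}1_{\{\bar S>S\}}\big]+C\lambda^{-3}\kappa^2 .$$
On $\{\bar S>S\}$ we have $Q_{\bar S}^{1/4}\le C\sqrt\eta+\lambda H_{\bar S}$. On this event $H_S=0$, so (\ref{2.2}) gives
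$$H_{\bar S}\le2\max_{t\le\kappa^2}|N_{S+t}-N_S| .$$
The right side has expectation at most $C\kappa$. \eop

\begin{lemma}\label{lower}
There is a function $\omega$, independent of $\varepsilon$ and with $\omega(\eta)\to0$ as $\eta\to0$, such that
$$E\big[(L^*_{\bar S}-L^*_S)\wedge1\big]\le C\,E\int_S^{\bar S}q_t\,dt+\omega(\eta).$$
\end{lemma}

\noindent{\bf Proof.} Let $G$ be the event on which the following two statements hold.
\begin{itemize}
\item Both $X$ and $X'$ satisfy (\ref{3.1}) and (\ref{3.2}) whenever $t'\le T+2$ and $t'-t\le\eta^2$.
\item $|B_l-B_{l'}|\le|l-l'|^{9/20}$ whenever $l,l'\le L^*_{T+2}+1$ and $|l-l'|\le5\eta$.
\end{itemize}
The law of each solution does not depend on $\varepsilon$. By Lemma \ref{freeze}, $P(G^c)\to0$ as $\eta\to0$, uniformly in $\varepsilon$.

\vskip 0.2cm
{\it Step 1: decomposition into trials.} The process $L^*$ is locally constant outside the closed set
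$$\mathcal T=\{t:H_t=0,\ L_t\ge L'_t\}\cup\{t:H'_t=0,\ L'_t\ge L_t\}.$$
Put $R_0=S$ and, for $j\ge1$,
$$
S_j=\inf\{t\ge R_{j-1}:t\in\mathcal T\},\qquad s_j=\max(|m_{S_j}|,\varepsilon^2),\qquad R_j=S_j+s_j^2 .
$$
These stopping times are finite because $L^*_\infty=\infty$. Let $\mathcal J$ be the set of $j$ such that $S_j<\bar S$ and $s_1+\dots+s_{j-1}<1$. It is a finite initial segment of the positive integers, and $\{j\in\mathcal J\}\in\F_{S_j}$. For $j\in\mathcal J$ we have $s_j\le\eta$, so $\Sigma:=\sum_{j\in\mathcal J}s_j\le2$.

If $\Sigma<1$, then $\mathcal J$ contains every $j$ with $S_j<\bar S$. Hence in all cases
$$(L^*_{\bar S}-L^*_S)\wedge1\le\Sigma+\sum_{j\in\mathcal J}(L^*_{R_j}-L^*_{S_j}).$$
By (\ref{2.2}) and Doob's inequality, $E[L^*_{R_j}-L^*_{S_j}|\F_{S_j}]\le Cs_j$ on $\{j\in\mathcal J\}$. Thus
\begin{equation}\label{3.14}
E\big[(L^*_{\bar S}-L^*_S)\wedge1\big]\le C\,E\Sigma .
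\end{equation}
Let $A_j\in\F_{R_j}$ be the event that $j\in\mathcal J$ and that at time $R_j$
\begin{equation}\label{3.15}
X,X'\in U_3,\qquad H,H'\in[3s_j,7s_j],\qquad|m|\le2s_j,\qquad\theta\ge c_1\sqrt{s_j}.
\end{equation}
The constant $c_1\in(0,1]$ is fixed in the next step.

\vskip 0.2cm
{\it Step 2: the boundary noise separates the solutions.} We show that
\begin{equation}\label{3.16}
E\sum_js_j1_{A_j}\ge c\,E\Sigma-2P(G^c).
\end{equation}
Fix $j$ and work on $\{j\in\mathcal J\}$. Write $s=s_j$, $t_0=S_j$ and $R=R_j$. The two cases in the definition of $\mathcal T$ are symmetric, so assume that $H_{t_0}=0$ and $L_{t_0}\ge L'_{t_0}$. Then
$$0\le H'_{t_0}\le H'_{t_0}+L_{t_0}-L'_{t_0}=m_{t_0}\le s .$$
For $0\le t\le s^2$ put
$$
\beta_t=\langle\nu(X_{t_0}),W_{t_0+t}-W_{t_0}\rangle,\qquad
\beta'_t=\langle\nu(X'_{t_0}),W'_{t_0+t}-W'_{t_0}\rangle,
$$
and let $I=-\min\beta$ and $I'=-\min\beta'$. Given $\F_{t_0}$, each of $\beta,\beta'$ is a standard Brownian motion, and $\beta'-\beta$ is a Brownian motion with variance $\theta_{t_0}^2\le C\eta^2$ per unit time. By scaling and Doob's inequality, for small $\eta_0$ the event
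$$F=\{3s\le I\le4s,\ \ s\le\beta_{s^2}\le2s,\ \ \max|\beta'-\beta|\le s/4\}$$
has conditional probability at least $c$. On $F$ define
$$l=L_{t_0}+I,\qquad l'=L'_{t_0}+I'-H'_{t_0}=L_{t_0}+I'-m_{t_0},$$
$$Y=Z_{t_0}+\tau(X'_{t_0})(B_{l'}-M'_{t_0})-\tau(X_{t_0})(B_l-M_{t_0}).$$

On $F\cap G$, formulas (\ref{2.2}) and (\ref{3.2}) give
$$|L_R-l|\le s^{7/5},\qquad|L'_R-l'|\le s^{7/5}.$$
They also show that, up to errors of at most $2s^{7/5}$,
$$H_R=\beta_{s^2}+I,\qquad H'_R=\beta'_{s^2}+I',\qquad m_R=m_{t_0}+\beta'_{s^2}-\beta_{s^2}.$$
By (\ref{3.1}) and the H\"older bound for $B$, both solutions move by at most $Cs^{9/20}$ between $t_0$ and $R$, and
\begin{equation}\label{3.17}
|Z_R-Y|\le Cs^{63/100}.
\end{equation}
For small $\eta_0$, the first three conditions in (\ref{3.15}) therefore hold on $F\cap G$. If $s=\varepsilon^2$, the fourth holds as well, since $\theta\ge\varepsilon$.

Suppose that $s>\varepsilon^2$, so that $s=m_{t_0}$. On $F$ we then have
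$$l'>L_{t_0}=L^*_{t_0},\qquad l-l'\ge3s/4 .$$
Condition on $\F_{t_0}$ and $\bW$. By Lemma \ref{fresh}, $Y$ is the sum of the centred Gaussian vector $-\tau(X_{t_0})(B_l-B_{l'})$ and a vector independent of it. By symmetry, the norm of the sum is at least the norm of the Gaussian vector for one of its two signs. Since $|\tau|\ge c$, there is $c_0>0$ such that $|Y|\ge c_0\sqrt s$ with conditional probability at least $c$. If this happens on $F\cap G$, then (\ref{3.8}) and (\ref{3.17}) give
$$\theta_R\ge c|Z_R|-4s\ge c_1\sqrt s$$
for a suitable constant $c_1$, provided that $\eta_0$ is small.

In both cases we have found an event $F_j$ with $P(F_j|\F_{S_j})\ge c$ on $\{j\in\mathcal J\}$ and $F_j\cap G\cap\{j\in\mathcal J\}\subset A_j$. Since $\Sigma\le2$, this proves (\ref{3.16}).

\vskip 0.2cm
{\it Step 3: the next excursion.} Put $J_j=\sqrt{s_j}\wedge\int_{S_j}^{S_{j+1}}q_t\,dt$. We show that
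\begin{equation}\label{3.18}
E[J_j|\F_{R_j}]\ge cs_j\quad\mbox{on }A_j .
\end{equation}
Again write $s=s_j$ and $R=R_j$. In this step, probabilities and expectations are conditional on $\F_R$. Let $\ell=s/\theta_R$. Since $c_1\sqrt s\le\theta_R\le2$, we have $s/2\le\ell\le\sqrt s/c_1$. In particular $\ell<\min(\rho,1)$ for small $\eta_0$.

Let $R+\Delta$ be the first time $t\ge R$ at which either $H_t=H_R-s$ or one of the following occurs:
\begin{equation}\label{3.19}
\begin{gathered}
|X_t-X_R|+|X'_t-X'_R|=\ell,\qquad|m_t-m_R|=s,\\
|p_t-p_R|=\theta_R/2,\qquad t=R+\ell^2 .
\end{gathered}
\end{equation}
As long as both solutions stay off the boundary, $H'-H$ and $m$ have the same increments. By (\ref{3.15}), $H\ge2s$ and $H'\ge s$ on $[R,R+\Delta]$. Consequently $R+\Delta\le S_{j+1}$. On the same interval $X,X'\in U_4$, and
$$
\tfrac12\theta_R\le\theta\le\tfrac32\theta_R,\qquad|m|\le3s,\qquad h\le\bar H\le C\ell,\qquad|Z|\le C(\theta_R+s)\le C\theta_R .
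$$
Therefore $Q\le C(s^2+\ell^2\theta_R^2+\ell^4)\le Cs^2$ and $q\ge c\,\theta_R^2s^{-3/2}$ there. Since $\theta_R^2s^{-3/2}\Delta\le\sqrt s$, we obtain
\begin{equation}\label{3.20}
J_j\ge c\,\theta_R^2s^{-3/2}\Delta .
\end{equation}

We now bound $E\Delta$ from below. Over $[R,R+\Delta]$, the increments of $X$ and $X'$ have second moments at most $CE\Delta$. By (\ref{3.7}) and (\ref{3.9}), the increments of $m$ and $p$ have second moments at most $C\theta_R^2E\Delta$. By Chebyshev's inequality, the probability that one of the conditions (\ref{3.19}) holds at time $R+\Delta$ is at most $C\ell^{-2}E\Delta$. If none of them holds, then $H_{R+\Delta}-H_R=-s$, and in any case this increment is at most $C\ell$. As $L$ is constant on the interval, (\ref{2.1}) gives
$$-CE\Delta\le E[H_{R+\Delta}-H_R]\le-s+C\ell\cdot\ell^{-2}E\Delta .$$
Thus $E\Delta\ge cs\ell$. By (\ref{3.20}), $EJ_j\ge c\,\theta_R\sqrt s\ge cs$, which is (\ref{3.18}).

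\vskip 0.2cm
{\it Step 4: summation.} Every $j\in\mathcal J$ except possibly the last satisfies $S_{j+1}<\bar S$, and the last contributes $J_j\le\sqrt\eta$. By (\ref{3.18}) and (\ref{3.16}),
$$
E\int_S^{\bar S}q_t\,dt+\sqrt\eta\ \ge\ E\sum_{j\in\mathcal J}J_j\ \ge\ c\,E\sum_js_j1_{A_j}\ \ge\ c\,E\Sigma-CP(G^c).
$$
Together with (\ref{3.14}), this proves the lemma. \eop

\noindent{\bf Completion of the proof of Theorem \ref{main}.} Take $\lambda=\kappa^{1/4}$. Lemmas \ref{upper} and \ref{lower} give
\begin{equation}\label{3.21}
E\big[(L^*_{\bar S}-L^*_S)\wedge1\big]\le C\kappa^{5/4}+C\sqrt\eta+\omega(\eta).
\end{equation}
On $\Omega_\kappa$ we have $X=\hat X$ on $[0,S+\kappa^2]$. By (\ref{2.1}) and approximation by Riemann sums, $L=\hat L$ on that interval as well. Hence (\ref{3.3}) implies that
$$
1_{\Omega_\kappa}\max_{t\le S+\kappa^2}\big(|Z_t|+|m_t|+|L^*_t-L_t|\big)\to0
$$
in probability as $\varepsilon\to0$. In particular $P(\Omega_\kappa,\ \bar S<S+\kappa^2)\to0$ for fixed $\eta$. We let first $\varepsilon\to0$ and then $\eta\to0$ in (\ref{3.21}). This gives (\ref{3.5}), and the theorem follows. \eop

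\noindent{\bf Proof of Corollary \ref{cor}.} For (i) and (iii) it suffices to show that $\nu$ maps $\partial D$ onto the unit sphere of $\R^d$. Sard's theorem then provides a point where the differential of $\nu|_{\partial D}$ is bijective, and this point belongs to $\Gamma$.

In case (i), a unit vector $z$ is the inner normal at any point where $\langle z,x\rangle$ attains its minimum over $\bar D$.

In case (iii), suppose that $\nu|_{\partial D}$ omits a unit vector $z$. The vector field $V=(\sigma^*)^{-1}z$ has no zeros on $\bar D$, and near $\partial D$ it is nowhere a positive multiple of $\nabla\phi$. Take a smooth function $0\le\chi\le1$ that equals $1$ on $\partial D$ and is supported close to $\partial D$. Then $(1-\chi)V-\chi\nabla\phi$ has no zeros and points outward on $\partial D$. By the Poincar\'e--Hopf theorem, the Euler characteristic of $\bar D$ is zero, contrary to the assumption.

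In case (ii), if $\tau\not\equiv0$ on $\partial D$, then the open set $\{\tau\ne0\}\cap\partial D$ contains a point of non-zero Gauss curvature, so $\Gamma\ne\emptyset$. If $\tau\equiv0$, then (\ref{1.1}) is a reflected SDE with Lipschitz coefficients in a smooth bounded domain, with a smooth direction of reflection pointing strictly inward. Such an equation has a unique strong solution \cite{LS, DI}. \eop

\begin{thebibliography}{WW}

\bibitem[Ba]{Ba} M. T. Barlow, One dimensional stochastic differential equations with no strong solution, J. London Math. Soc. 26 (1982), 335--347.

\bibitem[BB]{BB} R. F. Bass and K. Burdzy, Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection, preprint, 2024.

\bibitem[C]{C} R. Chitashvili, On the nonexistence of a strong solution in the boundary problem for a sticky Brownian motion, Proc. A. Razmadze Math. Inst. 115 (1997), 17--31.

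\bibitem[DI]{DI} P. Dupuis and H. Ishii, SDEs with oblique reflection on nonsmooth domains, Ann. Probab. 21 (1993), 554--580.

\bibitem[EP]{EP} H.-J. Engelbert and G. Peskir, Stochastic differential equations for sticky Brownian motion, Stochastics 86 (2014), 993--1021.

\bibitem[G]{G} C. Graham, The martingale problem with sticky reflection conditions, and a system of particles interacting at the boundary, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 45--72.

\bibitem[GV]{GV} M. Grothaus and R. Vo{\ss}hall, Stochastic differential equations with sticky reflection and boundary diffusion, Electron. J. Probab. 22 (2017).

\bibitem[HR]{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883, 2026.

\bibitem[I]{I} N. Ikeda, On the construction of two-dimensional diffusion processes satisfying Wentzell's boundary conditions and its application to boundary value problems, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1961), 367--427.

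\bibitem[IW]{IW} N. Ikeda and S. Watanabe, Stochastic Differential Equations and Diffusion Processes, 2nd ed., North-Holland/Kodansha, 1989.

\bibitem[K]{K} T. G. Kurtz, Weak and strong solutions of general stochastic models, Electron. Commun. Probab. 19 (2014), no. 58.

\bibitem[LS]{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, Comm. Pure Appl. Math. 37 (1984), 511--537.

\bibitem[T]{T} B. Tsirelson, Triple points: from non-Brownian filtrations to harmonic measures, Geom. Funct. Anal. 7 (1997), 1096--1142.

\bibitem[Wa]{Wa} S. Watanabe, On stochastic differential equations for multi-dimensional diffusion processes with boundary conditions, J. Math. Kyoto Univ. 11 (1971), 169--180.

\bibitem[We]{We} A. D. Wentzell, On boundary conditions for multidimensional diffusion processes, Theory Probab. Appl. 4 (1959), 164--177.

\bibitem[Wr]{Wr} J. Warren, On the joining of sticky Brownian motion, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999, 257--266.

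\bibitem[Z]{Z} T. Zhang, Strong convergence of Wong--Zakai approximations of reflected SDEs in a multidimensional general domain, Potential Anal. 41 (2014), 783--815.

\end{thebibliography}

\end{document}
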